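\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\W}{\mathsf{W}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Lg}{\mathsf{L}}
\newcommand{\Rg}{\mathsf{R}}
\newcommand{\expansion}{\textsf{node-expansion}}
\newcommand{\swap}{\textsf{swap}}
\newcommand{\sweep}{\textsf{sweep}}
\newcommand{\join}{\textsf{join}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Recognizing Weakly Simple Polygons with One Local Operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Akitaya, Aloupis, Erickson, and T\'oth proved that weak simplicity of an $n$-gon can be decided in $O(n\log n)$ time. We give a short proof of their theorem. Their separate procedures for forks and for spurs are replaced by a single sweep, which repeats one local operation and needs only lists and balanced search trees.
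\end{abstract}

\paragraph{Keywords:} weakly simple polygon, closed walk, perturbation
\paragraph{MSC:} 05C10, 68R10, 68U05.

\section{Introduction}
\label{sec:intro}

A polygon with $n\geq 3$ vertices is \emph{weakly simple} if arbitrarily small displacements of its vertices can make it simple. Such a polygon may touch itself and run along itself any number of times. Two degeneracies make it hard to recognize: \emph{spurs}, where the polygon turns back on itself, and \emph{forks}, where a vertex lies inside an edge.

Minc~\cite{Min97} and Skopenkov~\cite{Sko03} characterized the paths and cycles that can be approximated by embeddings. Cortese et al.~\cite{CDPP09} gave a polynomial-time test for closed walks in plane graphs, and Chang, Erickson, and Xu~\cite{CEX15} made it run in $O(n\log n)$ time. Turning a polygon into a walk means subdividing its edges at the forks, which can square its size. This cost is still paid in later work on weak embeddings~\cite{AFT19} and on crossing minimization~\cite{FT18}. Akitaya, Aloupis, Erickson, and T\'oth~\cite{AAET17} avoided it, and proved the following.

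\begin{theorem}[\cite{AAET17}]\label{thm:main}
Given any polygon with $n$ vertices in the plane, one can decide in $O(n\log n)$ time whether it is weakly simple.
\end{theorem}

Their algorithm has two main phases. One removes forks, choosing among several compound operations by a seven-way case distinction. The other removes spurs from pairs of trees, using dynamic lowest common ancestors, order maintenance, and interval trees.

We prove Theorem~\ref{thm:main} with one procedure in place of both phases. It sweeps a \emph{bar}, a family of overlapping edges, and breaks it into \emph{fans}, which are bars whose edges all leave through a common exit. Two fans glued at these exits form a bar again, so the same sweep can be repeated until only a cycle remains.

Several ingredients are borrowed. Lemmas~\ref{lem:expand} and~\ref{lem:contract} are variants of the expansion lemmas of~\cite{CDPP09,CEX15}, which are local forms of the derivative used in~\cite{Min97,Sko03}; we include proofs. Bars come from~\cite{CEX15}, as do the stopping rule of our main loop and the pattern of its analysis (a potential combined with a halving argument). The idea of recording a walk only where it turns is from~\cite{AAET17}. Special cases of our local operation have the effect of the crimp reduction of Arkin et al.~\cite{ABD04}, and resemble the pin extraction and L-shortcut of~\cite{AAET17}. What is new is the sweep, and the observation that fans are the only structure that has to be maintained.

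Section~\ref{sec:prelim} contains all the topology. Section~\ref{sec:preprocess} converts the polygon into a system of bars, Section~\ref{sec:bars} describes the sweep, and Section~\ref{sec:fans} gives the main loop and its analysis.

\section{Preliminaries}
\label{sec:prelim}

\noindent{\bf Walks and strip systems.}
Let $P$ be a closed walk in a plane multigraph $G$. We call the vertices and edges of $G$ \emph{nodes} and \emph{segments}, and discard those that $P$ does not use. Thickening every node $u$ to a disk $D_u$ and every segment to a corridor gives the \emph{strip system} of $G$. The arcs of $\partial D_u$ at which corridors are attached are the \emph{gates} of $u$.

A \emph{perturbation} of $P$ is a simple closed curve in the strip system that passes through the disks, and through the corridors from end to end, in the order in which $P$ passes through the nodes and segments. The walk is \emph{weakly simple} if it has a perturbation. This property depends on the embedding only through the cyclic order of the gates at each node, and subdividing a segment does not affect it. As in~\cite{AAET17}, an operation is \emph{ws-equivalent} if the walk is weakly simple afterwards exactly when it was before. We also allow the operation to halt with the correct answer.

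\medskip\noindent{\bf Polygons as walks.}
Two edges of a polygon \emph{cross} if their interiors have exactly one common point; this rules out weak simplicity. Group the edges by the transitive closure of overlapping, and call the union of a group a \emph{geometric bar}. If no edges cross, the \emph{image graph} has a node at each distinct vertex, and a segment between consecutive nodes of each geometric bar. The polygon traces a closed walk in this graph. We use two standard facts, which are also the starting point of~\cite{AAET17}.

\begin{enumerate}[label=(F\arabic*),itemsep=0pt]
\item\label{F1} A polygon without crossing edges is weakly simple if and only if its walk in the image graph is weakly simple. (See~\cite[Theorem~B.2]{CEX15}; the passage from curves to displaced vertices rests on~\cite[Theorem~3.1]{Mor06}.)
\item\label{F2} By sorting and a plane sweep, in $O(n\log n)$ time one can either find two crossing edges, or compute the geometric bars and the embedded image graph~\cite{CEX15,SH76}.
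\end{enumerate}
The walk may have length $\Theta(n^2)$, and we never write it out.

\medskip\noindent{\bf Node expansion.}
A visit of $P$ to a node $u$ is a \emph{spur} if it enters and leaves by the same gate. Otherwise, the unordered pair of its gates is a \emph{chord} of $u$. Two chords \emph{cross} if they have four distinct gates that alternate around $D_u$. Each gate may designate one of its chords as its \emph{main} chord.

\begin{quote}
\expansion$(u)$. If two chords cross, report that $P$ is not weakly simple. Otherwise replace $u$ by the following graph in $D_u$. From each gate $g$ grow a path, the \emph{comb} of $g$. If there are spurs at $g$, the comb begins with one node at which they all turn back. It continues with one node for each chord of $g$ other than the main chord, and that chord branches off there. The main chord leaves from the end of the comb. Every chord becomes a segment between its two combs, and $P$ is rerouted accordingly.
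\end{quote}

On each side of a comb we let the chords branch off from the outermost to the innermost, so the new graph is plane. If there is no main chord, we put all branches on one side. A comb without nodes is just a continuation of its main chord.

\begin{lemma}\label{lem:expand}
Operation \expansion\ is ws-equivalent.
\end{lemma}
\begin{proof}
A perturbation meets $D_u$ in disjoint arcs, one per visit, so crossing chords exclude it. Assume that no chords cross. The new part of the strip system fits inside $D_u$, so a perturbation of the new walk is one of the old walk.

Conversely, take a perturbation of the old walk. An arc with both ends at a gate $g$ cuts off a part of $D_u$ that touches no other gate, and this part contains only arcs of the same kind. Hence all these arcs can be shrunk into the first disk of the comb of $g$, while the other arcs pass by. Being disjoint, the other arcs leave $g$ sorted by the gates to which they lead, and the arcs of one chord are parallel. They can therefore follow the combs and chords without crossing.
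\end{proof}

\noindent{\bf Contraction.}
A segment $uv$, $u\neq v$, is \emph{safe} if every visit to $u$ or $v$ enters or leaves along it.

\begin{lemma}\label{lem:contract}
Let $uv$ be safe. If $P$ uses no other segment, then it is weakly simple. Otherwise, contracting $uv$ is ws-equivalent.
\end{lemma}
\begin{proof}
Assume first that $P$ uses another segment. The union $D$ of $D_u$, $D_v$, and the corridor of $uv$ serves as the disk of the contracted node. Thus a perturbation before the contraction is also one after it.

For the converse, picture $D$ as a round disk and the corridor as a thin neighborhood of a diameter $M$. A perturbation of the contracted walk meets $D$ in disjoint arcs. Each arc $\alpha$ stands for a subwalk that traverses $uv$ some number $k_\alpha$ of times, and $k_\alpha\geq 1$ since $uv$ is safe. It suffices to redraw the arcs, keeping their ends and their disjointness, so that each $\alpha$ crosses $M$ exactly $k_\alpha$ times.

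Make all arcs straight. Now $\alpha$ crosses $M$ once if $k_\alpha$ is odd, and misses $M$ if $k_\alpha$ is even. While some arc misses $M$, follow any path from $M$ until it first hits such an arc $\alpha$. If the path crosses other arcs on the way, the last of them meets $M$; reroute the beginning of the path alongside that arc. We obtain a path from $M$ to $\alpha$ that meets no other arc. Pull a thin finger of $\alpha$ along it, until the finger first passes over $M$. Then $\alpha$ crosses $M$ twice.

Eventually every arc $\alpha$ crosses $M$ at least once, at most $k_\alpha$ times, and with the right parity. A small zigzag at a crossing adds two more crossings, so we can reach $k_\alpha$ exactly. If $P$ uses only $uv$, add such zigzags to a small circle that crosses $M$ twice.
\end{proof}

\section{Preprocessing}
\label{sec:preprocess}

\noindent{\bf Bar systems.}
In a \emph{bar system}, the nodes of $G$ are partitioned into sequences called \emph{bars}. We picture each bar as running from left to right, with a top side and a bottom side. A segment either runs along a bar between consecutive nodes, or is a \emph{pipe}. (Consecutive nodes are not adjacent if $P$ does not run between them.) Each node is either a \emph{tip}, which has no pipe, or a \emph{port}, at which one end of one pipe is attached on the top or on the bottom.

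An \emph{edge} is a maximal subwalk that runs along a bar in one direction, through any number of nodes. We require two properties.
\begin{enumerate}[label=(I\arabic*),itemsep=0pt]
\item\label{I1} $P$ is a cyclic sequence of edges. Consecutive edges are linked either by a spur at a tip, or by one traversal of a pipe, called a \emph{joint}.
\item\label{I2} Some edge ends at every node. The node is the left end of all edges that end there (a \emph{left node}), or the right end of all of them (a \emph{right node}).
\end{enumerate}
Spurs and joints are the \emph{vertices} of the system. Note that every visit to a left node uses the segment on its right, and every visit to a right node uses the segment on its left.

We store $P$ as the cyclic list of its vertices. Each tip has a doubly linked list of its spurs, and each pipe one of its joints, with counters and back pointers. A joint records which of its two edges is at which end of the pipe. Pipe ends and their ports point to each other, and nodes point to their bars. So the two ends of an edge are found in $O(1)$ time, and a pipe is moved to another port in $O(1)$ time, however many joints it has.

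\begin{lemma}\label{lem:preprocess}
Given an $n$-gon, in $O(n\log n)$ time we can either decide whether it is weakly simple, or compute a ws-equivalent bar system with at most $n$ vertices.
\end{lemma}
\begin{proof}
Merge consecutive equal vertices, and delete the vertices at which the polygon goes straight on. The curve does not change. Accept if it is a single point. Apply~\ref{F2}, and reject if two edges cross. Otherwise, by~\ref{F1}, we may work with the walk in the image graph.

A node $u$ is interior to at most one geometric bar. If it is interior to one, then the edges that pass through $u$ all use a single chord, which we make the main chord of both its gates. There are no other main chords. Every other visit to $u$ is a vertex of the polygon, and is a spur or uses a different chord. Hence we can list the $O(n)$ chords of all nodes without examining the passing edges. Sort them around each node, test for crossings with a stack, and apply \expansion\ at every node.

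The combs along each geometric bar form a bar, and the chords that are not main are the pipes. Each vertex of the polygon becomes a spur or a joint, and \ref{I1}--\ref{I2} hold by construction.
\end{proof}

\section{Bar simplification}
\label{sec:bars}

A bar is a \emph{fan} if one of its ports, called a \emph{root}, is an end of all its edges. In this section we replace an arbitrary bar by fans. We move its right nodes leftward, past its left nodes, until no edge remains. Each port leaves behind a path, its \emph{tail}, and the tails become the fans.

\subsection{The swap operation}
\label{ssec:swap}

\begin{quote}
\swap$(\ell,r)$. Assume that $\ell$ is a left node, and that the next node $r$ of its bar is a right node. If $P$ uses only the segment $\ell r$, report that $P$ is weakly simple. Otherwise contract $\ell r$, and expand the resulting node as follows.

Its gates are among $\W$ and $\E$, where the bar continues to the left and to the right, and $\Lg$ and $\Rg$, where the pipes of $\ell$ and $r$ arrive. The main chords, when present, are $\W\E$ for both $\W$ and $\E$, $\Lg\E$ for $\Lg$, and $\W\Rg$ for $\Rg$. The combs of $\W$ and $\E$ replace $\ell$ and $r$ in the bar. The comb of $\Lg$ is appended to the tail of $\ell$, and the comb of $\Rg$ to the tail of $r$.
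\end{quote}

The segment $\ell r$ is safe, so \swap\ is ws-equivalent by Lemmas~\ref{lem:expand} and~\ref{lem:contract}. No further topological argument is needed, but to implement the operation we spell out its effect; see Figure~\ref{fig:swap}. Call an edge \emph{common} if its ends are $\ell$ and $r$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,font=\small,
  prt/.style={circle,fill,inner sep=1.7pt},
  tp/.style={circle,draw,fill=white,inner sep=1.7pt}]
\node at (-1.4,.4) {(b)};
\draw (0,0) node[left]{$\W$} -- (3.2,0) node[right]{$\E$};
\draw (0,1) node[left]{$\Lg$} to[out=0,in=160] (1.2,0);
\node[prt,label=below:$\ell$] at (1.2,0) {};
\node[tp,label=below:$r$] at (2,0) {};
\node at (4.5,.4) {$\Rightarrow$};
\begin{scope}[xshift=5.8cm]
\draw (0,0) node[left]{$\W$} -- (4,0) node[right]{$\E$};
\draw (0,1) node[left]{$\Lg$} -- (2,1) to[out=0,in=160] (3.3,0);
\draw (1.5,1) to[out=-25,in=25] (1.5,0);
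\node[tp] at (.7,1) {};
\node[prt] at (1.5,1) {};
\node at (1.1,1.35) {tail of $\ell$};
\node[tp,label=below:$r$] at (.7,0) {};
\node[prt,label=below:$r'$] at (1.5,0) {};
\node[prt,label=below:$\ell$] at (3.3,0) {};
\end{scope}
\begin{scope}[yshift=-2.6cm]
\node at (-1.4,0) {(c)};
\draw (0,0) node[left]{$\W$} -- (3.2,0) node[right]{$\E$};
\draw (0,1) node[left]{$\Lg$} to[out=0,in=160] (1.2,0);
\draw (2,0) to[out=-20,in=180] (3.2,-1);
\node[right] at (3.2,-1) {$\Rg$};
\node[prt,label=below:$\ell$] at (1.2,0) {};
\node[prt,label=above:$r$] at (2,0) {};
\node at (4.5,0) {$\Rightarrow$};
\begin{scope}[xshift=5.8cm]
\draw (0,0) node[left]{$\W$} -- (.7,0) to[out=-20,in=180] (2,-1) -- (4,-1) node[right]{$\Rg$};
\draw (0,1) node[left]{$\Lg$} -- (2,1) to[out=0,in=160] (3.3,0) -- (4,0) node[right]{$\E$};
\draw (1.5,1) to[out=-35,in=145] (2.5,-1);
\draw[dotted] (.7,0) -- (3.3,0);
\node[prt] at (1.5,1) {};
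\node[prt] at (2.5,-1) {};
\node[prt,label=above:$r$] at (.7,0) {};
\node[prt,label=below:$\ell$] at (3.3,0) {};
\end{scope}
\end{scope}
\end{tikzpicture}
\caption{The graph before and after \swap$(\ell,r)$; ports are solid and tips are hollow. Top: case~(b). Bottom: case~(c) with ports on opposite sides. If the chord $\Lg\Rg$ is present, the dotted chord $\W\E$ must be absent.}
\label{fig:swap}
\end{figure}

\begin{enumerate}[label=(\alph*)]
\item \emph{Two tips.} The only possible chord is $\W\E$. The spurs at $\W$ form the new tip $r$, and those at $\E$ form the new tip $\ell$. In terms of edges: while there is a common edge, replace it and its two neighbors on $P$ by one edge between the outer ends of the neighbors. We call this a \emph{merge}.

\item \emph{A port and a tip.} By symmetry, let $\ell$ be the port. The possible chords $\W\E$, $\Lg\E$, and $\Lg\W$ cannot cross. Non-common edges at $\ell$ stay there, and a spur at $r$ between two non-common edges stays at $r$. The other spurs at $r$ are treated in one of two ways.
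\begin{itemize}[itemsep=0pt]
\item \emph{Retraction.} A spur between two common edges moves, with these edges, to the tail of $\ell$, where it lies at a new tip.
\item \emph{Opening.} A spur between a common edge $e$ and a non-common edge $e'$ becomes a joint in the new pipe $\Lg\W$. The edge $e$ moves to the tail of $\ell$, and $e'$ now ends at a new right port $r'$ of the bar, on the same side as $\ell$.
\end{itemize}
The bar now contains $r,r',\ell$ in this order. In the symmetric case it contains $r,\ell',\ell$, where $\ell'$ is a new left port on the same side as $r$.

\item \emph{Two ports.} There are no spurs, and the possible chords are $\W\E$, $\Lg\E$, $\W\Rg$, and $\Lg\Rg$. If $\ell$ and $r$ are on the same side, we reject exactly when $\Lg\E$ and $\W\Rg$ are both present. If they are on opposite sides, we reject exactly when $\W\E$ and $\Lg\Rg$ are both present. Otherwise every common edge is \emph{cut}: it receives a joint in the new pipe $\Lg\Rg$, and its halves move to the two tails. Non-common edges stay where they are.
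\end{enumerate}

In all cases $r$ ends up before $\ell$, ports keep their sides, and a node at which no edge ends is omitted. The side of a new port in a tail is read off from the cyclic order of the at most four gates.

\medskip\noindent{\bf Tails.}
The tail of a port $p$ is initially empty. Each new comb is inserted between the tail and $p$, and the main chord at its end takes over as the pipe of $p$. So the tail is a path, and every visit to one of its nodes uses the segment that leads away from $p$. When $p$ disappears from the bar, we add a port at the outer end of its tail and attach the original pipe of $p$ to it. The tail is then a fan with this port as root. Throughout, the stored joints of the edges at $p$ remain in the original pipe; no joints are stored between the tail and $p$.

\subsection{Bar simplification algorithm}
\label{ssec:sweep}

\begin{quote}
Algorithm \sweep$(B)$. While the bar $B$ has an edge, do:
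\begin{enumerate}[itemsep=0pt]
\item Let $r$ be the first right node of $B$, and let $\ell$ be the last node that shares an edge with $r$.
\item\label{step:block} If $r$ is a port and a port on the same side lies strictly between $\ell$ and $r$, report that $P$ is not weakly simple.
\item\label{step:move} Move $r$ to the position just after $\ell$, and perform \swap$(\ell,r)$.
\end{enumerate}
\end{quote}

\begin{lemma}\label{lem:sweep}
Algorithm \sweep$(B)$ is ws-equivalent. Unless it halts with an answer, it replaces $B$ by fans. If $B$ has $m$ edges and $s$ spurs, the number of vertices grows by at most $m-s$.
\end{lemma}
\begin{proof}
Every node $u$ strictly between $\ell$ and $r$ is a left node that shares no edge with $r$. By (a)--(c), a swap without common edges merely exchanges its two nodes, unless they are ports on the same side. In that case $\Lg\E$ and $\W\Rg$ are both present, and it rejects. So steps~\ref{step:block} and~\ref{step:move} have the effect of a sequence of swaps, and are ws-equivalent.

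The last swap of an iteration has a common edge, so it performs at least one merge, retraction, opening, or cut. These change the following counts.
\begin{center}
\begin{tabular}{l|cccc}
 & merge & retraction & opening & cut\\ \hline
vertices of $P$ & $-2$ & $0$ & $0$ & $+1$\\
edges in $B$ & $-2$ & $-2$ & $-1$ & $-1$\\
spurs in $B$ & $-2$ & $-1$ & $-1$ & $0$
\end{tabular}
\end{center}
By the second row, $B$ eventually has no edges and hence no nodes, so every tail has become a fan. The number of vertices of $P$, plus the number of edges in $B$, minus the number of spurs in $B$, never increases. This gives the last claim.
\end{proof}

\begin{lemma}\label{lem:sweep-time}
If $B$ has $m$ edges, then \sweep$(B)$ takes $O(m\log m)$ time.
\end{lemma}
\begin{proof}
We never have to compare a left node with a right node, so moving $r$ costs nothing. The order among the left nodes changes only by deletions, and by the insertion of a new port just before a tip. The order among the right nodes changes only by deletions, and by the insertion of a new port just after a tip. No tip is created in $B$. Label each original node by its position, and each new port by the position of its tip and its time of creation. Then two left nodes, or two right nodes, can be compared in $O(1)$ time.

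Keep the edges of $B$ in two balanced search trees with subtree sizes. The first is ordered by right end, with ties broken by left end; it yields $r$, $\ell$, and the common edges. The second is ordered by left end.

Also keep the top ports in a linked list, in their order along $B$, and likewise the bottom ports. Two ports in the same list never pass each other, because a successful swap removes at least one of them. A new port is inserted next to the port of its swap. For step~\ref{step:block}, compare $\ell$ with the predecessor of $r$ in its list, which is a left node.

In case (c), the chord $\Lg\Rg$ is present if there is a common edge. The chords $\Lg\E$ and $\W\Rg$ are present if $\ell$ and $r$, respectively, have a non-common edge. Since $r$ is the first right node, $\W\E$ is present exactly when the edges that start before $\ell$ outnumber the non-common edges at $r$. So all tests take $O(\log m)$ time.

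Each merge, retraction, opening, or cut modifies $O(1)$ edges, in $O(\log m)$ time. There are at most $m$ of them, and at least one in each completed iteration.
\end{proof}

\section{Fan elimination algorithm}
\label{sec:fans}

After Lemma~\ref{lem:preprocess}, we sweep each bar once. By Lemmas~\ref{lem:sweep} and~\ref{lem:sweep-time}, this takes $O(n\log n)$ time and leaves a system of fans with at most $2n$ vertices. A fan is \emph{trivial} if it consists of just two ports. By~\ref{I2}, a fan with two roots is trivial.

\begin{quote}
\join$(F)$. Assume that $F$ has the most edges among all nontrivial fans. Let $\pi$ be the pipe at its root, and let $F'$ be the fan at the other end of $\pi$. Turn the pictures of $F$ and $F'$ by $180^\circ$ as needed, so that $\pi$ connects the last node of $F$ to the first node of $F'$. Suppress these two nodes, making $F$, $\pi$, and $F'$ into one bar.
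\end{quote}

\begin{lemma}\label{lem:join}
Operation \join\ is well defined and ws-equivalent. If $F$ has $m$ edges, then the new bar has $m$ edges, and the number of vertices drops by $m$.
\end{lemma}
\begin{proof}
The pipe $\pi$ has $m$ joints, so $m$ edges end at its port $q$ in $F'$. If $F'$ is trivial, then $q$ is a root. Otherwise $F'$ has at most $m$ edges by the choice of $F$, and again $q$ is a root. Since $F$ has only one root, $F'\neq F$. A root is the first or last node of its fan, has degree two, and carries no spur. Suppressing it only undoes a subdivision. Each joint of $\pi$ disappears, and its two edges become one.
\end{proof}

\begin{quote}
Algorithm \textsf{fan-elimination}. While some fan is nontrivial, let $F$ be a nontrivial fan with the most edges, perform \join$(F)$, and \sweep\ the resulting bar. Then report that $P$ is weakly simple if every pipe has exactly one joint, and that it is not weakly simple otherwise.
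\end{quote}

The final answer is correct. Indeed, when all fans are trivial, $G$ is a cycle and $P$ has no spurs. So $P$ goes around $G$ some number $k$ of times, and every pipe has $k$ joints. The strands of a perturbation keep their order as they go around this annulus, so the outermost strand closes up after one turn. Hence a perturbation exists if and only if $k=1$.

\subsection{Data structures}
\label{ssec:data}

We keep the nontrivial fans in a search tree ordered by their numbers of edges. One iteration of the loop is a \emph{round}. A round cannot afford to examine all $m$ edges of the joined bar, so we treat parallel edges together.

A \emph{through edge} is an edge of the joined bar with both ends at ports. A \emph{bundle} consists of all through edges between two given ports. Let $b$ be the number of bundles and $s$ the number of spurs in the joined bar. At most $2s$ edges are not through edges.

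Choose a left port $p$ and a right port $p'$ of the joined bar, each with as many edges as possible (if such ports exist). A through edge is \emph{light} unless it runs from $p$ to $p'$. Let $t$ be the number of light edges.

\begin{lemma}\label{lem:round}
A round can be implemented in $O((s+b)\log n+t)$ time.
\end{lemma}
\begin{proof}
The joined bar has $O(s+b)$ nodes. Each of its edges comes from one joint of $\pi$. Scan the edges at all nodes other than $p$ and $p'$, and take their joints out of the list of $\pi$. If a scanned edge is not a through edge, delete its joint from $P$. Group the joints of the light edges into bundles by a two-pass bucket sort on their ports, and give each of these bundles a new pipe record. The joints that remain in $\pi$ belong to the bundle from $p$ to $p'$, if there is one. All this takes $O(s+b+t)$ time.

The sweep leaves a bundle alone until it swaps the bundle's two ports, and then it cuts the whole bundle at once. Its tests ask only whether certain chords are present. We may therefore represent each bundle by a single edge. The joints that we kept are precisely the ones that cutting the bundle would create, so we cut it in $O(1)$ time by attaching its pipe to the two new ports. Any other edge that is cut in the same swap adds a new joint to this pipe.

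The sweep thus handles at most $2s+b$ edges. By Lemma~\ref{lem:sweep-time} it takes $O((s+b)\log n)$ time, and so does updating the search tree for the $O(s+b)$ new fans.
\end{proof}

\subsection{Analysis of the fan-elimination algorithm}
\label{ssec:time}

\begin{lemma}\label{lem:total}
Algorithm \textsf{fan-elimination} takes $O(n\log n)$ time.
\end{lemma}
\begin{proof}
We first bound the sum of $s+b$ over all completed rounds. Between rounds, let $N$ be the number of vertices and $\Pi$ the number of pipes, and let $\Phi=2N-\Pi$. Initially $\Phi\leq 4n$. Every pipe has a joint, so $\Phi\geq 0$.

By Lemmas~\ref{lem:sweep} and~\ref{lem:join}, a round decreases $N$ by at least $s$. It removes the pipe $\pi$, keeps all other pipes, and creates a pipe for each bundle. Since $F$ is nontrivial, we have $s\geq 1$ or $b\geq 2$. Hence $\Phi$ drops by at least
\[
2s+b-1\ \geq\ (s+b)/2\ >\ 0 .
\]
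So the algorithm terminates, $N\leq 2n$ throughout, and $\sum(s+b)\leq 8n$.

Next we bound $\sum t$. As in Lemma~\ref{lem:round}, the joint of a through edge survives the round. A new joint appears only when an edge outside the bundles leaves the bar, by an opening or a cut. So a round creates at most $2s$ joints, and only $O(n)$ joints ever exist.

The number of edges at a port never increases during a sweep. Hence the pipe that receives a bundle has at most as many joints as either of the bundle's ports had edges in the joined bar. This is at most $m$, the number of joints of $\pi$. A light edge ends at a left port other than $p$ or at a right port other than $p'$, and such a port has at most $m/2$ edges. Consequently, the size of the pipe containing a given joint never increases, and it is at least halved whenever the joint belongs to a light edge. This happens $O(\log n)$ times per joint, so $\sum t=O(n\log n)$.

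By Lemma~\ref{lem:round}, the completed rounds take $O(n\log n)$ time in total. A round that halts with an answer also takes $O(n\log n)$ time, because its bar has at most $2n$ edges.
\end{proof}

All steps are ws-equivalent, the final answer is correct, and the total time is $O(n\log n)$. Theorem~\ref{thm:main} follows.

\section{Conclusion}

Forks and spurs can both be handled by the contraction and expansion of~\cite{CDPP09,CEX15}, provided that the steps which only exchange two nodes are skipped in bulk, and that the outcome is stored as fans. We have treated the decision problem only. Akitaya et al.~\cite{AAET17} also construct a nearby simple polygon within the same time bound, and we have not reproved that second result. They further ask whether weak simplicity can be decided in linear time. In our algorithm, a logarithmic factor enters through the image graph, the search trees, and the halving argument.

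\end{document}
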